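\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PH}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Stochastic hyper-viscous Navier-Stokes equations]{Non-Leray-Hopf solutions to 3D stochastic hyper-viscous Navier-Stokes equations: a short proof}
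\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Zeng and Zhang proved that the 3D Navier-Stokes equations with additive noise and viscosity exponent $\alpha\in[1,2)$ have infinitely many probabilistically strong solutions for every $L^2_x$ datum, in two regimes that are supercritical for the Lady\v{z}henskaya-Prodi-Serrin scaling. We give a short proof of their theorem. An approximation by adapted step functions reduces the problem to cancelling a constant, deterministic, rank-one stress on a box. In both regimes this is done by the same building block, an array of slender slugs of fluid which travel at their own velocity. The proof requires only trace-class noise, and its approximation bound holds almost surely. The vanishing noise limit follows as well, for every square-integrable deterministic solution.
\end{abstract}

\maketitle

\section{Introduction and main results}

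\subsection{Background}
On $\T^3=[-\pi,\pi]^3$ and a finite time interval $[0,T]$, consider the stochastic hyper-viscous Navier-Stokes equations (NSE)
\begin{equation}\label{SNSE}
\left\{\begin{array}{l}
\mathrm{d}u+\big(Au+\dv(u\otimes u)+\nabla P\big)\,\mathrm{d}t=\mathrm{d}W,\\
\dv u=0,\qquad u(0)=u_0,
\end{array}\right.
\qquad A:=\nu(-\Delta)^\alpha,
\end{equation}
with $\nu\ge0$ and $\alpha\in[1,2)$. Let $L^2_\sigma$ be the space of divergence-free and mean-free fields in $L^2(\T^3)$. The noise $W$ is a $GG^*$-Wiener process in $L^2_\sigma$ with $\Tr(GG^*)<\infty$, defined on $(\Omega,\F,\mathbf P)$, and $(\F_t)$ is the completed filtration that it generates.

For the deterministic equations with $\nu>0$, Lions \cite{Lions} showed that Leray-Hopf solutions are unique when $\alpha\ge5/4$. Below this exponent, convex integration produces non-unique weak solutions in $C_tL^2_x$. This is due to Buckmaster-Vicol \cite{BV} for $\alpha=1$, and to Luo-Titi \cite{LT} and Buckmaster-Colombo-Vicol \cite{BCV} for $\alpha<5/4$. By concentrating the perturbations in time, Cheskidov-Luo \cite{CL} obtained non-uniqueness near an endpoint of the Lady\v{z}henskaya-Prodi-Serrin (LPS) criterion. Li-Qu-Zeng-Zhang \cite{LQZZ} then treated both LPS endpoints for $\alpha\in[5/4,2)$. They used intermittent jets at one endpoint and Mikado flows at the other, and asked for a unified construction of the building blocks.

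For the stochastic NSE, Hofmanov\'a-Zhu-Zhu proved non-uniqueness in law \cite{HZZ1} and constructed non-unique probabilistically strong solutions \cite{HZZ2}. Chen-Dong-Zhu \cite{CDZ} obtained the stochastic version of \cite{CL}. The stochastic version of \cite{LQZZ}, for arbitrary data in $L^2_\sigma$, is the main theorem of Cao-Zeng-Zhang \cite{CZZ}. Its proof runs a separate scheme for each endpoint and propagates bounds on all moments of the approximate solutions. The purpose of this paper is to prove that theorem with one elementary construction and no such bounds.

\subsection{Formulation of main results}
Let $\PH$ be the Helmholtz projection onto divergence-free and mean-free fields.

\begin{definition}\label{Def}
A probabilistically strong and analytically weak solution to \eqref{SNSE} is an $(\F_t)$-adapted process $u$ such that, almost surely, $u\in L^2_tL^2_\sigma\cap C_tH^{-4}_x$ and
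\begin{equation}\label{weak}
u(t)=u_0+W(t)-\int_0^t\big(Au+\PH\dv(u\otimes u)\big)\,\mathrm{d}t'
\quad\text{in }H^{-4}_x,\ \text{for all }t\in[0,T].
\end{equation}
\end{definition}

The integral makes sense because $A:L^2_x\to H^{-4}_x$ and $\PH\dv:L^1_x\to H^{-4}_x$ are bounded. By \eqref{weak}, $u(t)$ is a divergence-free and mean-free distribution at every time. Testing \eqref{weak} with divergence-free fields gives the formulation in \cite[Definition 1.1]{CZZ}.

The two supercritical regimes consist of the following triples $(s,\gamma,p)\in[0,3)\times[1,\infty]\times[1,\infty]$:
\begin{align*}
\mathcal S_1&:=\Big\{s<\frac{4\alpha-5}{\gamma}+\frac3p+1-2\alpha\Big\},&&\alpha\in[\tfrac54,2),\\
\mathcal S_2&:=\Big\{s<\frac{2\alpha}{\gamma}+\frac{2\alpha-2}{p}+1-2\alpha\Big\},&&\alpha\in[1,2).
\end{align*}
As in \cite{CZZ}, solutions are compared with the damped linear evolution
\begin{equation}\label{z}
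z(t):=\mathrm{e}^{-t(A+1)}u_0+Z(t),\qquad Z(t):=\int_0^t\mathrm{e}^{-(t-t')(A+1)}\,\mathrm{d}W(t').
\end{equation}

\begin{theorem}\label{Thm-main}
Suppose that $\alpha\in[\frac54,2)$ and $(s,\gamma,p)\in\mathcal S_1$, or that $\alpha\in[1,2)$ and $(s,\gamma,p)\in\mathcal S_2$. Let $u_0\in L^2_\sigma$ be deterministic. Let $\wt u\in C^\infty([0,T]\times\T^3)$ be deterministic, divergence-free and mean-free, with $\wt u(0)=0$. Then for all $r\in[1,\infty)$ and $\epsilon>0$, equation \eqref{SNSE} has a solution $u$ in the sense of Definition \ref{Def} with
\begin{equation}\label{reg}
u-z\in L^{2r}_\Omega L^2_tL^2_x\cap L^r_\Omega L^1_tL^2_x\cap L^r_\Omega L^\gamma_tW^{s,p}_x,
\end{equation}
and such that, for every $m\in[1,\infty]$,
\begin{equation}\label{close}
\|u-(\wt u+z)\|_{L^m_\Omega L^1_tL^2_x}+\|u-(\wt u+z)\|_{L^m_\Omega L^\gamma_tW^{s,p}_x}<\epsilon.
\end{equation}
\end{theorem}

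\begin{corollary}\label{Cor}
For the same exponents and every $u_0\in L^2_\sigma$, there are infinitely many solutions which satisfy \eqref{reg} and violate the Leray-Hopf energy bound $\mathbf E\|u(t)\|_{L^2_x}^2\le\|u_0\|_{L^2_x}^2+t\Tr(GG^*)$.
\end{corollary}

\begin{remark}
The case $m=r$ of Theorem \ref{Thm-main}, for noise with values in $H^4_x$, is \cite[Theorem 1.2]{CZZ}. The case $m=\infty$ and the rougher noise need no additional argument.
\end{remark}

The same iteration gives the vanishing noise limit. In \cite[Theorem 1.5]{CZZ} this limit is proved for $\bar u\in H^{\beta}_{t,x}$ with $\beta>0$.

\begin{theorem}\label{Thm-noise}
Let $\alpha\in[1,2)$, $r\in[1,\infty)$ and $u_0\in L^2_\sigma$, and let $\bar u\in L^2_{t,x}$ be a deterministic solution to \eqref{SNSE} with $W=0$. For each $\epsilon\in(0,1]$, equation \eqref{SNSE} with noise $\epsilon W$ has a solution $u^\epsilon$ such that $\|u^\epsilon-\bar u\|_{L^{2r}_\Omega L^2_{t,x}}\le C\epsilon^{1/2}$, where $C$ does not depend on $\epsilon$.
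\end{theorem}

\subsection{Strategy of the proof}
As usual, we remove a Reynolds stress by adding a sequence of perturbations. The iteration is qualitative: each step makes the stress arbitrarily small, and no bound on derivatives is passed to the next step. This form of intermittent convex integration appears in \cite{MS,CL,SS} and, with noise, in \cite{CDZ}. Two further points make the step itself short.

First, we approximate the stress by an adapted step function of $(\omega,t,x)$ and diagonalize its finitely many values. It then suffices to cancel a deterministic stress $c\,\one_{I\times K}\,e\otimes e$, where $I$ is an interval, $K$ is a cube and $e$ is a unit vector. Neither the velocity nor the noise is mollified. Hence there are no commutator errors, no random amplitudes to differentiate and no geometric lemma, and the initial time needs no separate treatment. Freezing the coefficients is a device from the $L^\infty$ theory of the Euler equations \cite{DS10}. Its adapted version is due to Breit-Feireisl-Hofmanov\'a \cite{BFH}; see also \cite{HZZ3}.

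Second, we use a different building block. For a set $B$, the function $U=\mu\one_B(x-\mu te)$ satisfies $U^2=\mu U$, and therefore
\[
\p_t(Ue)+\dv(Ue\otimes Ue)=0.
\]
If $B$ consists of slender pieces parallel to $e$, which we call slugs, then $Ue$ is close in $L^2$ to $\PH(Ue)$. So a smoothed version of $\PH(Ue)$ almost solves the Euler equations. This one term replaces the principal part of an intermittent jet, its incompressibility corrector, and the temporal corrector that balances its spatial oscillations.

Our slugs have width $\lambda^{-1}$ and fill a space-time set of measure about $\mu^{-2}$. The viscous error is then about $\lambda^{2\alpha-1}/\mu$, which fixes $\mu$ just above $\lambda^{2\alpha-1}$. When present, the slugs fill a fraction $\lambda^{-D}$ of space. The regime $\mathcal S_1$ corresponds to $D\uparrow3$ and the regime $\mathcal S_2$ to $D\downarrow2\alpha-2$. Thus one family of blocks serves both endpoints of \cite{LQZZ}.

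The slender travelling geometry comes from the jets of \cite{BCV}. The concentration in time, and the one corrector that we keep, come from \cite{CL}. Blobs carried by a velocity that is constant on their support were used for the transport equation in \cite{BCDL}. Travelling blocks that almost solve the Euler equations by themselves were introduced by Bru\`e-Colombo-Kumar \cite{BCK}, using the Lamb-Chaplygin dipole. Nguyen-Wang \cite{NW} adapted that idea to the 3D NSE, using Helmholtz projections of localized Hill vortices. Here the identity $\one_B^2=\one_B$ takes the place of an exact vortex.

\medskip
\paragraph{\bf Organization}
Section \ref{Sec-iter} states the main iteration, deduces the results above, and reduces the iteration to a deterministic proposition. The perturbation required by that proposition is built in Section \ref{Sec-vel}, and its stress is estimated in Section \ref{Sec-stress}.

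\medskip
\paragraph{\bf Notations}
The subscripts $\Omega$, $t$, $x$ refer to $\Omega$, $[0,T]$, $\T^3$. Matrices carry the operator norm. We use the symmetric inverse divergence (compare \cite{DS13})
\[
(\cR f)_{kl}:=\p_k\Delta^{-1}f_l+\p_l\Delta^{-1}f_k,\qquad\text{for which}\qquad \PH\dv\cR f=\PH f.
\]
Here $\Delta^{-1}$ annihilates constants.

Let $\Delta_j$, $j\ge0$, be smooth Littlewood-Paley projections to frequencies $|\xi|\sim2^j$, which sum to the identity on mean-free functions. Set $[f]_{\beta,p}:=\sum_{j\ge0}2^{j\beta}\|\Delta_jf\|_{L^p_x}$. We recall Bernstein's inequalities \cite[Lemmas 2.1 and 2.2]{BCD}, which pass to $\T^3$ by periodizing the kernels. If $p\in[1,\infty]$, $k\ge0$ is an integer, and $\mathcal M$ is a Fourier multiplier whose symbol is smooth off the origin and homogeneous of degree $\beta$, then
\begin{equation}\label{Bern}
\|\Delta_jf\|_{L^p_x}\lesssim2^{-jk}\|\nabla^kf\|_{L^p_x},\qquad
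\|\mathcal M\Delta_jf\|_{L^p_x}\lesssim2^{j\beta}\|\Delta_jf\|_{L^p_x}.
\end{equation}
Summing over $j$ gives, for any of the usual definitions of $W^{s,p}_x$,
\begin{equation}\label{mult}
\|\PH f\|_{W^{s,p}_x}\lesssim[f]_{s,p},\qquad
\|\cR Af\|_{L^1_x}\lesssim[f]_{2\alpha-1,1},\qquad
\|\cR f\|_{L^1_x}\lesssim[f]_{-1,1}\lesssim\|f\|_{L^1_x}.
\end{equation}

\section{Main iteration}\label{Sec-iter}

Fix $\alpha$, $(s,\gamma,p)$, $r$ and $u_0$ as in Theorem \ref{Thm-main}. Let $X$ be the Banach space with norm
\[
\|w\|_X:=\|w\|_{L^1_tL^2_x}+\|w\|_{L^\gamma_tW^{s,p}_x}.
\]
A \emph{relaxed solution} is a pair of progressively measurable processes $u\in L^{2r}_\Omega L^2_tL^2_\sigma$ and $R\in L^r_\Omega L^1_{t,x}$, where $R$ takes values in the symmetric matrices, such that almost surely
\begin{equation}\label{relaxed}
u(t)=u_0+W(t)-\int_0^t\big(Au+\PH\dv(u\otimes u-R)\big)\,\mathrm{d}t'
\quad\text{in }H^{-4}_x,\ \text{for all }t\in[0,T].
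\end{equation}

\begin{proposition}[Main iteration]\label{Prop-main}
For every relaxed solution $(u,R)$ and every $\delta>0$ there is a relaxed solution $(u+w,R^*)$ such that $w:\Omega\to X$ takes finitely many values and
\begin{equation}\label{iter}
\sup_{\Omega}\|w\|_X\le\delta,\qquad
\|w\|^2_{L^{2r}_\Omega L^2_{t,x}}\le6\|R\|_{L^r_\Omega L^1_{t,x}}+\delta,\qquad
\|R^*\|_{L^r_\Omega L^1_{t,x}}\le\delta.
\end{equation}
\end{proposition}

We first derive the main results from this proposition.

\subsection{Proof of Theorem \ref{Thm-main}}\label{Sub-proof}
Start from any relaxed solution $(u^{(0)},R^{(0)})$. For $q\ge0$, let $(u^{(q+1)},R^{(q+1)})$ be obtained from $(u^{(q)},R^{(q)})$ by Proposition \ref{Prop-main} with $\delta=2^{-q-3}\epsilon$. By \eqref{iter}, the increments $u^{(q+1)}-u^{(q)}$ are summable in $L^\infty_\Omega X$ and in $L^{2r}_\Omega L^2_{t,x}$. So $u^{(q)}$ converges in the latter space to a limit $u$ with
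\begin{equation}\label{limit}
\|u-u^{(0)}\|_{L^\infty_\Omega X}\le\frac\epsilon4,\qquad
\|u-u^{(0)}\|_{L^{2r}_\Omega L^2_{t,x}}\le C\big(\|R^{(0)}\|_{L^r_\Omega L^1_{t,x}}+\epsilon\big)^{1/2},
\end{equation}
where $C$ is an absolute constant. Moreover, $u^{(q)}\otimes u^{(q)}-R^{(q)}\to u\otimes u$ in $L^r_\Omega L^1_{t,x}$. Equation \eqref{relaxed} then shows that $u^{(q)}$ also converges in $L^r_\Omega C_tH^{-4}_x$. This limit is an adapted continuous version of $u$ and satisfies \eqref{weak}. Thus $u$ is a solution.

It remains to choose the starting pair. We use the following standard properties of the stochastic convolution \cite[Chapters 5 and 6]{DZ}. The process $Z$ is adapted, continuous in $L^2_\sigma$, and satisfies $Z(t)=W(t)-\int_0^t(A+1)Z\,\mathrm{d}t'$. Each $Z(t)$ is a centered Gaussian variable with $\mathbf E\|Z(t)\|_{L^2_x}^2\le T\Tr(GG^*)$, so all its moments are bounded uniformly in $t$. Consequently $Z,z\in L^{2r}_\Omega L^2_{t,x}$. Since $\wt u(0)=0$, the pair
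\[
u^{(0)}:=\wt u+z,\qquad R^{(0)}:=u^{(0)}\otimes u^{(0)}+\cR(\p_t\wt u+A\wt u-z)
\]
is a relaxed solution. For this pair, \eqref{limit} gives \eqref{reg} and \eqref{close}. \hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary \ref{Cor}.}
Fix an admissible $\wt u$ with $\|\wt u\|_{L^1_tL^2_x}=1$. For each integer $k\ge1$, let $u_k$ be given by Theorem \ref{Thm-main} for $k\wt u$ and $\epsilon=1/3$. If $k\ne l$, then $\|u_k-u_l\|_{L^1_tL^2_x}\ge1/3$ almost surely. Also
\[
\mathbf E\|u_k\|_{L^1_tL^2_x}\ge k-\tfrac13-\mathbf E\|z\|_{L^1_tL^2_x}.
\]
The energy bound would make the left side at most $T(\|u_0\|^2_{L^2_x}+T\Tr(GG^*))^{1/2}$, so it fails for all large $k$. \hfill$\square$

\subsection{Proof of Theorem \ref{Thm-noise}}
Take $(s,\gamma,p)=(0,1,2)\in\mathcal S_2$. The pair
\[
u^{(0)}:=\bar u+\epsilon Z,\qquad R^{(0)}:=\epsilon(\bar u\otimes Z+Z\otimes\bar u-\cR Z)+\epsilon^2Z\otimes Z
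\]
is a relaxed solution for the noise $\epsilon W$, and $\|R^{(0)}\|_{L^r_\Omega L^1_{t,x}}\lesssim\epsilon$. Let $u^\epsilon$ be the solution built from this pair in Subsection \ref{Sub-proof}. The second bound in \eqref{limit} proves the claim. \hfill$\square$

\subsection{Reduction to a deterministic stress}
An \emph{elementary stress} is a function
\[
S=c\,\one_{I\times K}\,e\otimes e,
\]
where $c>0$, $I\subset(0,T)$ is an open interval, $K\subset(-\pi,\pi)^3$ is an open cube and $e\in\R^3$ is a unit vector. The next statement is proved in Sections \ref{Sec-vel} and \ref{Sec-stress}.

\begin{proposition}\label{Prop-det}
Let $S$ be an elementary stress and let $\delta>0$. There exist a Lipschitz map $w:[0,T]\to L^2_\sigma$ and a symmetric $E\in L^1_{t,x}$, both vanishing for $t\notin I$, such that
\begin{equation}\label{det-eq}
\p_tw+Aw+\PH\dv(w\otimes w)=\PH\dv(S+E)\quad\text{for a.e. }t,
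\end{equation}
and
\begin{equation}\label{det-est}
\|w\|_X\le\delta,\qquad\|w\|^2_{L^2_{t,x}}\le\|S\|_{L^1_{t,x}}+\delta,\qquad\|E\|_{L^1_{t,x}}\le\delta.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Prop-main}]
Set $\eta:=\delta/9$.

\emph{Step 1: freezing the stress.} Divide $(0,T)$ into $N$ equal intervals $I$, and $(-\pi,\pi)^3$ into $N^3$ equal cubes $K$. For $F\in L^1_{t,x}$, extended by zero to $t<0$, let $P_NF$ be equal on each box $I\times K$ to the mean of $F$ over the earlier box $(I-T/N)\times K$. The operators $P_N$ are contractions of $L^1_{t,x}$. We have $P_NF\to F$ in $L^1_{t,x}$ for continuous $F$, hence for all $F$. By dominated convergence, $P_NR\to R$ in $L^r_\Omega L^1_{t,x}$.

The value of $P_NR$ on $I\times K$ is an $\F_{\inf I}$-measurable random symmetric matrix. Fix a large $N$, and approximate each of these matrices in $L^r_\Omega$ by a symmetric $\F_{\inf I}$-measurable one with finitely many values. This gives a step function $\bar R$ with $\|R-\bar R\|_{L^r_\Omega L^1_{t,x}}\le\eta$.

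The matrix $|\bar R|\,\mathrm{Id}-\bar R$ is positive semidefinite, with trace at most $6|\bar R|$. Diagonalizing each of its values, we obtain
\begin{equation}\label{decomp}
|\bar R|\,\mathrm{Id}-\bar R=\sum_{j=1}^J\one_{\Omega_j}S_j,\qquad
\sum_{j=1}^J\one_{\Omega_j}\|S_j\|_{L^1_{t,x}}\le6\|\bar R\|_{L^1_{t,x}},
\end{equation}
where $S_j$ is a deterministic elementary stress with time interval $I_j$, and $\Omega_j\in\F_{\inf I_j}$.

\emph{Step 2: the perturbation.} For $j=1,\dots,J$ in turn, let $(w_j,E_j)$ be given by Proposition \ref{Prop-det} for $S_j$, with a tolerance $\delta_j\le\eta/J$ so small that
\begin{equation}\label{cross}
\big\|v_j|w_j|\big\|_{L^r_\Omega L^1_{t,x}}\le\frac\eta J,\qquad\text{where}\quad v_j:=|u|+\sum_{i<j}|w_i|.
\end{equation}
This is possible because, for every $M>0$, the left side of \eqref{cross} is at most
\[
\big\|v_j\one_{\{v_j>M\}}\big\|_{L^r_\Omega L^2_{t,x}}\big(\|S_j\|_{L^1_{t,x}}+\eta\big)^{1/2}+M(2\pi)^{3/2}\delta_j,
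\]
and we may choose first $M$ and then $\delta_j$. Define
\[
w:=\sum_j\one_{\Omega_j}w_j,\qquad
R^*:=R-\bar R+\sum_j\one_{\Omega_j}E_j+\sum_{i\ne j}\one_{\Omega_i\cap\Omega_j}w_i\otimes w_j+u\otimes w+w\otimes u.
\]
Since $w_j$ and $E_j$ vanish for $t\le\inf I_j$, both processes are progressively measurable, and $w(0)=0$. Multiply \eqref{det-eq} for $w_j$ by $\one_{\Omega_j}$, sum over $j$, integrate in time and add the result to \eqref{relaxed}. By \eqref{decomp} and $\PH\dv(|\bar R|\,\mathrm{Id})=0$, the pair $(u+w,R^*)$ is a relaxed solution.

Finally, \eqref{det-est}, \eqref{decomp} and \eqref{cross} give $\|w\|_X\le\eta$, $\|R^*\|_{L^r_\Omega L^1_{t,x}}\le6\eta$ and
\[
\|w\|_{L^2_{t,x}}^2\le\sum_j\one_{\Omega_j}\|w_j\|^2_{L^2_{t,x}}+2\sum_{i<j}\big\||w_i||w_j|\big\|_{L^1_{t,x}}\le6\|\bar R\|_{L^1_{t,x}}+3\eta.
\]
The $L^r_\Omega$ norm of the right side is at most $6\|R\|_{L^r_\Omega L^1_{t,x}}+9\eta$. This proves \eqref{iter}.
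\end{proof}

\section{Velocity perturbations in the regimes \texorpdfstring{$\mathcal S_1$ and $\mathcal S_2$}{S1 and S2}}\label{Sec-vel}

The rest of the paper is deterministic. Fix $S=c\,\one_{I\times K}\,e\otimes e$ and $\delta>0$. Choose orthonormal coordinates $(y_1,y_2,y_3)$ on $\R^3$ with $y_1=x\cdot e$, and from now on write $\p_i=\p_{y_i}$. Thus $\dv(F\,e\otimes e)=(\p_1F)e$ for scalar $F$. A function on $\R^3$ with compact support in $K$ is regarded as a function on $\T^3$, so $e$ need not be a rational direction.

Choose $\chi\in C_c^\infty(K;[0,1])$ and $\varphi\in C^\infty_c((0,2);[0,1])$ with $\int\varphi=1$, such that
\begin{equation}\label{profile}
c|I|\Big(|K|-\kappa^4\int\chi^2\Big)<\delta,\qquad\text{where}\quad\kappa:=\int\varphi^2\le1.
\end{equation}
It suffices to take $\chi$ close to $\one_K$, and for $\varphi$ a fine mollification of $\one_{(1/2,3/2)}$.

The construction depends on one large integer $n$. All limits below are taken as $n\to\infty$. Implicit constants may depend on all the fixed data, including $\chi$ and $\varphi$, but not on $n$ or $t$.

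\subsection{Travelling slugs}
Fix $a\in(\alpha-1,1)$ and $b\in(0,1)$ such that
\begin{equation}\label{ab}
D:=2a+b<4\alpha-2,\qquad\sigma:=\frac{4\alpha-2-D}{\gamma}+\frac Dp+1-2\alpha-s>0.
\end{equation}
In the regime $\mathcal S_1$, where $3\le4\alpha-2$, any $(a,b)$ close enough to $(1,1)$ will do. In the regime $\mathcal S_2$, take $(a,b)$ close to $(\alpha-1,0)$. This is the only place where the two regimes differ. Set
\[
\lambda:=2^n,\qquad\mu:=n^2\lambda^{2\alpha-1},\qquad d_\perp:=\lambda^{-a},\qquad d_\parallel:=\lambda^{-b},\qquad d_0:=c\,n^{-4}\lambda^{D+2-4\alpha}.
\]
The three densities $d_\perp,d_\parallel,d_0$ tend to zero, and
\begin{equation}\label{norm}
d_\parallel d_\perp^2=\lambda^{-D},\qquad\mu^2d_0\lambda^{-D}=c.
\end{equation}

For $\ell>0$ and $0<d\le1/2$, define the pulse train of width $\ell$ and density $d$ by
\[
\Pi_{\ell,d}(y):=\sum_{k\in\Z}\varphi\Big(\frac y\ell-\frac kd\Big),\qquad y\in\R.
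\]
The summands have disjoint supports, so $\Pi=\Pi_{\ell,d}$ takes values in $[0,1]$. Its period is $\ell/d$. Writing $\langle\cdot\rangle$ for the mean of a periodic function, we have
\begin{equation}\label{pulse}
\langle\Pi\rangle=d,\qquad\langle\Pi^2\rangle=\kappa d,\qquad\Big|\int_0^y(\Pi-d)\Big|\le\ell.
\end{equation}
Moreover, for $F=\Pi$ or $F=\Pi-d$, for $0\le k\le3$ and for $\rho\in[1,\infty]$,
\begin{equation}\label{pulse2}
\big\langle|F^{(k)}|^\rho\big\rangle^{1/\rho}\lesssim\ell^{-k}d^{1/\rho},
\end{equation}
with the supremum on the left if $\rho=\infty$.

\medskip
\paragraph{\bf $\bullet$ Spatial building blocks.} Let
\[
\psi:=\Pi_{n/\lambda,\,d_\parallel}(y_1-\mu t),\qquad\phi_i:=\Pi_{1/\lambda,\,d_\perp}(y_i)\quad(i=2,3),\qquad\phi:=\phi_2\phi_3.
\]
The product $\phi\psi$ is a smoothed indicator function of an array of slugs. They have length $n/\lambda$ and width $1/\lambda$, and move with velocity $\mu e$. The spatial periods $n\lambda^{b-1}$ and $\lambda^{a-1}$ tend to zero. By \eqref{pulse}, there are smooth functions $\Psi(t,y_1)$ and $\Phi(y_2)$ with
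\begin{equation}\label{prim}
\p_1\Psi=\psi-d_\parallel,\quad|\Psi|\le\frac n\lambda,\qquad\qquad\p_2\Phi=\phi_2-d_\perp,\quad|\Phi|\le\frac1\lambda.
\end{equation}

We use two elementary facts about averages. If $F$ is bounded and periodic in each $y_i$, with periods at most $L\le1$, and if $\zeta\in C^1_c(K)$, then
\begin{equation}\label{avg}
\int_K|F|\lesssim\langle|F|\rangle,\qquad\Big|\int\zeta F-\langle F\rangle\int\zeta\Big|\lesssim L\|\nabla\zeta\|_{L^\infty}\langle|F|\rangle.
\end{equation}
Indeed, the period cells that meet $K$ have bounded total volume. On each of them $F-\langle F\rangle$ has integral zero, and $\zeta$ differs from a constant by at most $\sqrt3L\|\nabla\zeta\|_{L^\infty}$.

\medskip
\paragraph{\bf $\bullet$ Temporal building blocks.} Let
\[
g(t):=\one_I(t)\,\Pi_{d_0|I|/n,\,d_0}(t-\inf I),\qquad h(t):=\int_0^t\Big(\frac g{d_0}-\one_I\Big)\,\mathrm{d}t'.
\]
The interval $I$ consists of exactly $n$ periods. Hence $g\in C_c^\infty(I;[0,1])$, the Lipschitz function $h$ vanishes outside $I$, and
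\begin{equation}\label{time}
\int g=d_0|I|,\qquad\int g^2=\kappa d_0|I|,\qquad\|g\|_{L^\gamma_t}\lesssim d_0^{1/\gamma},\qquad\int|g'|\lesssim n,\qquad|h|\le\frac{|I|}n.
\end{equation}

\subsection{Velocity perturbations}
We define
\begin{equation}\label{w}
w:=\PH\big((U+V)e\big),\qquad U:=\mu g\chi\phi\,(\psi-d_\parallel),\qquad V:=-c\,h\,\p_1\chi.
\end{equation}
The field $w$ is divergence-free, mean-free, smooth in space and Lipschitz in time, and it vanishes for $t\notin I$. The corrector $V$ balances the temporal oscillation of $g$. It is a fixed smooth function multiplied by $h$, so
\begin{equation}\label{V}
\|V\|_{L^\infty_tC^3_x}\lesssim1/n.
\end{equation}

By Leibniz's rule, \eqref{pulse2} and the first bound in \eqref{avg}, for $\rho\in[1,\infty]$ and $0\le k\le3$ we have
\begin{equation}\label{U}
\|\nabla^kU(t)\|_{L^\rho_x}\lesssim\mu g(t)\lambda^{k-D/\rho},\qquad\|\p_1U(t)\|_{L^2_x}\lesssim\frac\lambda n\,\mu g(t)\lambda^{-D/2}.
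\end{equation}
The second bound gains the factor $1/n$ because $\p_1\phi=0$. With \eqref{norm} and \eqref{time}, these bounds give
\begin{equation}\label{U2}
\mu\|U\|_{L^1_{t,x}}\lesssim1,\qquad\|U\|_{L^2_{t,x}}\lesssim1,\qquad\|\p_1U\|_{L^2_{t,x}}\lesssim\frac\lambda n.
\end{equation}
Using \eqref{Bern} with $k=0$ for $j\le n$, and with $k=3$ for $j>n$, we also get
\begin{equation}\label{UB}
[U(t)]_{\beta,\rho}\lesssim n\mu g(t)\lambda^{\beta-D/\rho},\qquad0\le\beta<3.
\end{equation}
In the same range of $\beta$, \eqref{Bern} and \eqref{V} give $[V(t)]_{\beta,\rho}\lesssim1/n$.

The next lemma says that the projection hardly changes slender slugs.

\begin{lemma}\label{Lem-slug}
Let $\theta:=g\chi\phi\psi$, so that $0\le\theta\le1$. Then $\|w-\mu\theta e\|_{L^2_{t,x}}\to0$, and
\begin{equation}\label{theta}
\mu^2\iint\theta\to c|I|\int\chi,\qquad\mu^2\iint\theta^2\to c|I|\kappa^4\int\chi^2.
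\end{equation}
\end{lemma}

\begin{proof}
At every time, $\langle\phi\psi\rangle=\lambda^{-D}$ and $\langle\phi^2\psi^2\rangle=\kappa^3\lambda^{-D}$. So \eqref{theta} follows from \eqref{avg}, \eqref{time} and \eqref{norm}.

Set $f:=Ue-\PH(Ue)$. Then
\[
w-\mu\theta e=\PH(Ve)-\mu d_\parallel g\chi\phi\,e-f.
\]
The first term tends to zero by \eqref{V}. The squared $L^2_{t,x}$ norm of the second is $\lesssim\mu^2d_\parallel^2d_0d_\perp^2=cd_\parallel\to0$.

For $\xi\ne0$ we have $|\hat f(\xi)|=|\xi\cdot e||\hat U(\xi)|/|\xi|$. By Plancherel's theorem and \eqref{U2},
\[
\|f\|_{L^2_{t,x}}\le\|U\|_{L^2_{t,x}}\lesssim1,\qquad\|\p_2f\|_{L^2_{t,x}}\le\|\p_1U\|_{L^2_{t,x}}\lesssim\frac\lambda n.
\]
Since $\PH$ is an orthogonal projection and $|U|\le\mu\chi\phi_2$, the Cauchy-Schwarz inequality gives
\[
\|f\|^4_{L^2_{t,x}}=\Big(\iint Ue\cdot f\Big)^2\le\mu\|U\|_{L^1_{t,x}}\iint\chi\phi_2|f|^2\lesssim\iint\chi\phi_2|f|^2.
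\]
Insert $\phi_2=d_\perp+\p_2\Phi$, integrate by parts and use \eqref{prim}:
\[
\iint\chi\phi_2|f|^2=d_\perp\iint\chi|f|^2-\iint\Phi\,\p_2\big(\chi|f|^2\big)\lesssim d_\perp+\frac1\lambda\Big(1+\frac\lambda n\Big)\to0.\qedhere
\]
\end{proof}

\subsection{Verification of the estimates for the velocity}
By Lemma \ref{Lem-slug},
\[
\|w\|^2_{L^2_{t,x}}\to c|I|\kappa^4\int\chi^2\le c|I||K|=\|S\|_{L^1_{t,x}}.
\]
By \eqref{V}, \eqref{U}, \eqref{time} and \eqref{norm},
\[
\|w\|_{L^1_tL^2_x}\lesssim\mu d_0\lambda^{-D/2}+\frac1n=(cd_0)^{1/2}+\frac1n\to0.
\]
By \eqref{mult}, \eqref{UB}, \eqref{time} and \eqref{ab},
\[
\|w\|_{L^\gamma_tW^{s,p}_x}\lesssim n\mu d_0^{1/\gamma}\lambda^{s-D/p}+\frac1n\lesssim n^3\lambda^{-\sigma}+\frac1n\to0.
\]
Hence the first two bounds in \eqref{det-est} hold for all large $n$.

\section{Reynolds stresses in the regimes \texorpdfstring{$\mathcal S_1$ and $\mathcal S_2$}{S1 and S2}}\label{Sec-stress}

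\subsection{Reynolds stress}
Since $\p_t\psi=-\mu\p_1\psi$ and $\p_1\phi=0$, we have
\begin{align*}
\p_tU+\p_1(\mu^2\theta)&=\mu g'\chi\phi\,(\psi-d_\parallel)+\mu^2g\phi\psi\,\p_1\chi,\\
\p_tV-\p_1(c\one_I\chi)&=-\frac{cg}{d_0}\,\p_1\chi.
\end{align*}
Add these identities, and use $\psi-d_\parallel=\p_1\Psi$ and $\mu^2=c\lambda^D/d_0$. This gives
\[
\p_t(U+V)+\p_1\big(\mu^2\theta-c\one_I\chi\big)=\p_1\big(\mu g'\chi\phi\Psi\big)-\mu g'\phi\Psi\,\p_1\chi+\frac{cg}{d_0}\big(\lambda^D\phi\psi-1\big)\p_1\chi.
\]
Now multiply by $e$, apply $\PH$, and add $Aw+\PH\dv(w\otimes w)$ to both sides. Since $\PH\dv\cR=\PH$, we obtain \eqref{det-eq} with
\[
E:=E_{vis}+E_{time}+E_{osc}+E_{quad},
\]
where
\begin{align*}
E_{vis}&:=\cR A\big((U+V)e\big),\\
E_{time}&:=\mu g'\big(\chi\phi\Psi\,e\otimes e-\cR(\phi\Psi\,\p_1\chi\,e)\big),\\
E_{osc}&:=\frac{cg}{d_0}\,\cR(He),\qquad H:=\big(\lambda^D\phi\psi-1\big)\p_1\chi,\\
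E_{quad}&:=w\otimes w-\big(\mu^2\theta+c\one_I(\one_K-\chi)\big)\,e\otimes e.
\end{align*}
All four tensors are symmetric and vanish for $t\notin I$.

\subsection{Verification of the decay estimate}
We estimate the four errors in turn.

\medskip
\paragraph{\bf Hyper-viscosity.} Since $2\alpha-1\in[1,3)$, we may combine \eqref{mult} with \eqref{UB}. By \eqref{time} and \eqref{norm},
\[
\|E_{vis}\|_{L^1_{t,x}}\lesssim n\mu d_0\lambda^{2\alpha-1-D}+\frac1n=\frac{c\,n\lambda^{2\alpha-1}}{\mu}+\frac1n=\frac{c+1}n\to0.
\]

\medskip
\paragraph{\bf Temporal error.} By \eqref{mult}, \eqref{prim}, \eqref{avg} and \eqref{time},
\[
\|E_{time}\|_{L^1_{t,x}}\lesssim\mu\,\|g'\|_{L^1_t}\,\|\Psi\|_{L^\infty}\int_K\phi\lesssim\mu\cdot n\cdot\frac n\lambda\cdot d_\perp^2=n^4\lambda^{2(\alpha-1-a)}.
\]
This tends to zero because $a>\alpha-1$.

\medskip
\paragraph{\bf Oscillation error.} At each time, the periodic function $F=\lambda^D\phi\psi-1$ satisfies $\langle F\rangle=0$ and $\langle|F|\rangle\le2$. Apply \eqref{avg} with $\zeta=\mathrm{e}^{-\mathrm{i}\xi\cdot x}\p_1\chi$. It shows that $\sup_t\|H(t)\|_{L^1_x}\lesssim1$, and that each Fourier coefficient of $H(t)$ tends to zero uniformly in $t$.

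Thus $\sup_t\|\Delta_jH(t)\|_{L^1_x}$ is bounded uniformly in $j$ and $n$. It tends to zero for each fixed $j$, since $\Delta_j$ retains only finitely many modes. By \eqref{mult}, \eqref{time} and dominated convergence,
\[
\|E_{osc}\|_{L^1_{t,x}}\lesssim\sum_{j\ge0}2^{-j}\sup_t\|\Delta_jH(t)\|_{L^1_x}\to0.
\]

\medskip
\paragraph{\bf Quadratic error.} Write
\[
E_{quad}=\big(w\otimes w-\mu\theta e\otimes\mu\theta e\big)-\big(\mu^2(\theta-\theta^2)+c\one_I(\one_K-\chi)\big)\,e\otimes e.
\]
By Lemma \ref{Lem-slug}, the first bracket tends to zero in $L^1_{t,x}$. The second bracket is nonnegative, so its norm equals its integral. By \eqref{theta} and \eqref{profile}, this integral tends to
\[
c|I|\Big(\int\chi-\kappa^4\int\chi^2\Big)+c|I|\Big(|K|-\int\chi\Big)=c|I|\Big(|K|-\kappa^4\int\chi^2\Big)<\delta.
\]

\medskip
Therefore $\|E\|_{L^1_{t,x}}\le\delta$ for all large $n$, which is the last bound in \eqref{det-est}. This proves Proposition \ref{Prop-det}, and with it Theorem \ref{Thm-main}, Corollary \ref{Cor} and Theorem \ref{Thm-noise}. \hfill$\square$

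\end{document}
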